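\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NH}{N\!H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\lev}{lev}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Odd Rickard complexes and a recognition theorem]{Odd Rickard complexes and a recognition theorem for $\fsl_2$-categorifications}
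\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brundan and Kleshchev, and independently Ebert, Lauda and Vera, proved that the odd Rickard complex is an equivalence on any integrable 2-representation of odd $\fsl_2$. We improve this in two ways. First, for Hom-finite or finite length categories with biadjoint functors, the inversion relations in the hypothesis can be replaced by the $\fsl_2$ relation in the Grothendieck group. This is the odd ``control by $K_0$'' asked for by Brundan and Kleshchev. Second, there is a converse: the inversion relations hold if and only if the Rickard complex and an explicit companion complex are mutually inverse. Both results go through a categorical hard Lefschetz criterion. The proofs treat the even and odd cases together, with no grading and over any commutative ring.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the hypotheses of the odd Chuang--Rouquier theorem. One reason that the original theorem \cite[Th.~6.4]{CR} is so useful is that its hypotheses are easy to check. One needs biadjoint functors $E$ and $F$, a Hecke algebra acting on the powers of $E$, and the $\fsl_2$ relations in the Grothendieck group. Rouquier's definition of a 2-representation \cite{Rou} asks instead that certain explicit maps comparing $EF$ and $FE$ be isomorphisms. These {\em inversion relations} are much harder to verify directly, but they follow from the numerical hypothesis by a result known as control by $K_0$; see \cite[Th.~5.27]{CR}, \cite[Th.~5.22]{Rou} and \cite{BD}.

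The odd theory starts from the odd nil-Hecke algebras of \cite{EKL,KKT} and the 2-supercategory of \cite{EL,BE}. Brundan and Kleshchev \cite[Th.~15.5]{BK} proved that the odd Rickard complex gives an equivalence $K^b(\cV_{-k})\to K^b(\cV_k)$ for every integrable graded Karoubian 2-representation $\cV$ over an algebraically closed field of characteristic different from 2. Ebert, Lauda and Vera \cite{ELV} obtained this independently, building on \cite{V}. Together with \cite{KL}, it yields Brou\'e's conjecture for the double covers of symmetric groups. Both proofs assume the inversion relations, which in the application have to be extracted from the proofs in \cite{KK,KKO}. An odd version of control by $K_0$ is posed as a problem at the end of \cite[Sec.~14]{BK}. Brundan and Savage \cite{BS} have since developed a different route to such actions, for categories that already carry an isomeric Heisenberg action.

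We solve this problem, and we prove a converse to the theorem of \cite{BK,ELV}. By a {\em pre-representation} we mean a Karoubian supercategory $\cV=\bigoplus_{k\in\Z}\cV_k$ with locally nilpotent biadjoint functors $E$ and $F$, shifting $k$ by $2$ and $-2$, and an even or odd nil-Hecke action on the powers of $E$ (Definition~\ref{prerep}). No relation between $EF$ and $FE$ is assumed. There are two models $E^{(n)}\hookrightarrow E^n\twoheadrightarrow E^{[n]}$ for the divided power of $E$, and likewise for $F$. They give two complexes of functors:
\begin{align*}
\Theta_k&=\big(\cdots\to E^{(k+d)}F^{(d)}\to E^{(k+d-1)}F^{(d-1)}\to\cdots\big)&&\text{from $\cV_{-k}$ to $\cV_k$},\\
\Theta'_k&=\big(\cdots\to F^{[k+d]}E^{[d]}\to F^{[k+d+1]}E^{[d+1]}\to\cdots\big)&&\text{from $\cV_k$ to $\cV_{-k}$}.
\end{align*}
The first is the Rickard complex. The Euler characteristics of the two are the expressions for the simple reflection and its inverse in \cite[Th.~3.6]{BK}, with gradings ignored.

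\begin{thmA}
The following are equivalent for a pre-representation $\cV$ over any commutative ring.
\begin{enumerate}
\item The inversion relations hold, i.e., $\cV$ is an integrable 2-representation.
\item For all $k$, the complexes $\Theta_k\Theta'_k$ and $\Theta'_k\Theta_k$ are homotopy equivalent to identity functors.
\end{enumerate}
If $\cV$ is Hom-finite over a field, they are also equivalent to:
\begin{enumerate}
\item[(3)] $[E][F]-[F][E]=k$ on the split Grothendieck group of $\cV_k$ for all $k$.
\end{enumerate}
In particular, each condition implies that $\Theta_k:K^b(\cV_{-k})\to K^b(\cV_k)$ is an equivalence.
\end{thmA}

For Abelian categories there is a further criterion, which involves no commutator at all. Recall that an operator $e$ of degree 2 on a finite-dimensional graded $\Q$-vector space extends to an action of $\fsl_2$, with the given grading as its weight decomposition, exactly when $e$ has the hard Lefschetz property. Condition (4) below is a categorical version of that property. For $X\neq0$, let $d_E(X)$ and $d_F(X)$ be the largest $n$ with $E^nX\ne0$ and with $F^nX\neq0$, respectively.

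\begin{thmB}
If $\cV$ is Abelian, then (1) and (2) are equivalent to each of the following.
\begin{enumerate}
\item[(4)] We have $d_F(X)-d_E(X)=k$ for all non-zero $X\in\cV_k$, and for each $\ell\ge0$ the functor $E^{(\ell)}$ is fully faithful on the objects of $\cV_{-\ell}$ killed by $F$.
\item[(5)] For all $k$, the functors $\Theta_k$ and $\Theta_k'$ are quasi-inverse equivalences between $D^b(\cV_{-k})$ and $D^b(\cV_k)$.
\end{enumerate}
If all objects have finite length, they are also equivalent to:
\begin{enumerate}
\item[(6)] $[E][F]-[F][E]=k$ on the Grothendieck group of the Abelian category $\cV_k$ for all $k$.
\end{enumerate}
\end{thmB}

After the preliminaries in Sections~\ref{snh} and~\ref{spre}, we prove (1)$\Rightarrow$(2) in Section~\ref{sinv}. We show that the analogs of $\Theta_k$ and $\Theta_k'$ between non-opposite weights are contractible in half of the cases, and then filter one triple complex in two ways. In Section~\ref{slef}, we deduce the Lefschetz condition (4) from (5), using an odd analog of the resultant, and also from the numerical conditions. Section~\ref{srec} recovers the inversion relations from (4). Section~\ref{send} completes the proofs and gives examples.

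Let us say what was known. The invertibility of $\Theta_k$ under (1) is due to \cite{CR} and \cite[Th.~5.18]{Rou} in the even case, and to \cite{BK,ELV} in the odd case over a field. Control by $K_0$ was known in the even case. As far as we know, the implications from (2), (4) and (5) to (1) are new in both parities. When there are only three weights, they are reminiscent of the two-out-of-four theorem for spherical functors \cite{AL}. Among our tools, complexes between non-opposite weights appear in the even case as the shifted Rickard complexes of \cite{HRW}. The isomorphism \eqref{stosic} is a form of the Sto\v si\'c formula \cite{KLMS}, and the calculation in Lemma~\ref{ongens} adapts an idea of Kang and Kashiwara \cite{KK}. We prove everything that we use about them.

Example~\ref{examples} shows that (2) cannot be weakened to the invertibility of the $\Theta_k$ alone, and that (3)$\Rightarrow$(1) fails without biadjointness. We do not know whether biadjointness is needed for (2)$\Rightarrow$(1).

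\vspace{2mm}
\noindent{\em General conventions.}
Fix a commutative ring $\Bbbk$ and $z\in\Bbbk$ with $z^2=1$. The symbol $\pm$ and the word ``sign'' refer to an unspecified element of $\{1,-1,z,-z\}$. A {\em supercategory} is an essentially small $\Bbbk$-linear category with $\Z/2$-graded morphism spaces. It is {\em Karoubian} if it has finite direct sums and even idempotents split. Functors are linear and preserve parity. A homogeneous {\em transformation} $\alpha:G\to H$ is a family of morphisms of parity $|\alpha|$ such that $\alpha_Y\circ Gf=z^{|\alpha||f|}Hf\circ\alpha_X$ for homogeneous $f:X\to Y$. A general transformation is a sum of homogeneous ones.

The odd theory is the case $z=-1$. The even theory is the case $z=1$, where an ordinary category is viewed as a supercategory with an even and an odd copy of each morphism.

Isomorphisms and retractions need not be even, and isomorphic objects have the same class in all Grothendieck groups. These groups are taken with rational coefficients. Differentials and homotopy equivalences are even. Note that the even part of a contracting homotopy is again one.

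A supercategory is {\em Abelian} if its even morphisms form an Abelian category and every object is the target of an odd isomorphism. Exactness and $D^b$ refer to this Abelian category. A row or column of homogeneous morphisms becomes even after shifting the parities of the summands, so it has a kernel and a cokernel. We suppress such shifts.

\section{Nil-Hecke algebras}\label{snh}

In this section, we prove two lemmas about the superalgebra $\NH_n$. It has odd generators $x_1,\dots,x_n$ (the dots) and $\tau_1,\dots,\tau_{n-1}$ (the crossings), subject to the relations
\begin{gather*}
x_ix_j=zx_jx_i\ \ (i\ne j),\qquad \tau_ix_j=zx_j\tau_i\ \ (j\neq i,i+1),\qquad \tau_i\tau_j=z\tau_j\tau_i\ \ (|i-j|>1),\\
\tau_i^2=0,\qquad \tau_i\tau_{i+1}\tau_i=\tau_{i+1}\tau_i\tau_{i+1},\qquad
x_{i+1}\tau_i-z\tau_ix_i=1=\tau_ix_{i+1}-zx_i\tau_i .
\end{gather*}
There is an anti-automorphism fixing the generators, so every statement about left modules has a counterpart for right modules. There is also an automorphism $x_i\mapsto x_{n+1-i}$, $\tau_i\mapsto-z\tau_{n-i}$. We will use the following consequences of the relations, together with their images under these symmetries:
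\begin{equation}\label{slide}
\tau_ix_{i+1}^j=\pm x_i^j\tau_i+\sum_{r+s=j-1}\pm x_i^rx_{i+1}^s,\qquad\qquad \tau_ix_ix_{i+1}=x_{i+1}x_i\tau_i.
\end{equation}
For $w\in S_n$, the product $\tau_w$ along a reduced expression is well defined up to sign. Let $w_0$ be the longest element and $\omega:=\tau_{w_0}$. Write $x^\kappa:=x_1^{\kappa_1}\cdots x_n^{\kappa_n}$. For $z=1$ or $-1$, the next lemma is a version of the familiar description of $\NH_n$ as a matrix algebra; cf.\ \cite{EKL}.

\begin{lemma}\label{free}
There is an element $\xi=\pm x_2x_3^2\cdots x_n^{n-1}$ such that the following hold for every $\NH_n$-module $U$, where $U^0:=\bigcap_i\ker\tau_i$.
\begin{enumerate}
\item The even element $\omega\xi$ projects $U$ onto $U^0$.
\item $U=\bigoplus_{w\in S_n}\tau_w\xi U^0$, and $\ker\tau_i=\im\tau_i$ is the sum of the summands with $s_iw<w$.
\item $U=\bigoplus_{0\le\kappa_i\le i-1}x^\kappa U^0=\bigoplus_{0\le\kappa_i\le n-i}x^\kappa U^0$.
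\end{enumerate}
In (2) and (3), the elements $\tau_w\xi$ and $x^\kappa$ act injectively on $U^0$.
\end{lemma}

\begin{proof}
Let $c_j:=\tau_{n-j}\cdots\tau_{n-1}$ for $0\le j<n$. By \eqref{slide} and induction on $j$, for $v\in U^0$ we have
\begin{equation}\label{tri}
c_jx_n^jv=\pm v,\qquad\qquad c_jx_n^iv=0\quad(i<j).
\end{equation}

(1) Up to sign, $\omega$ is $c_{n-1}$ times the corresponding element of $\NH_{n-1}$. So by \eqref{tri} and induction on $n$, we can choose the sign of $\xi$ so that $\omega\xi$ is the identity on $U^0$. Also $\omega U\subseteq U^0$.

(2) Given a non-trivial relation $\sum_w\tau_w\xi v_w=0$ with $v_w\in U^0$, take $w$ of minimal length with $v_w\ne0$. Applying $\tau_{w_0w^{-1}}$ gives $v_w=0$, a contradiction. For spanning, take $0\neq v\in U$ and $w$ of maximal length with $\tau_wv\ne0$, so that $\tau_wv\in U^0$. Subtracting $\pm\tau_{w^{-1}w_0}\xi\tau_wv$ from $v$ makes $\tau_wv$ zero, and it does not change $\tau_{w'}v$ for any other $w'$ of at least the same length. Repeating this reduces $v$ to zero. The description of $\ker\tau_i$ and $\im\tau_i$ is now clear.

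(3) By symmetry and induction on $n$, it suffices to show that $U':=\bigcap_{i<n-1}\ker\tau_i$ equals $\bigoplus_{j<n}x_n^jU^0$. Independence follows from \eqref{tri}. For $0\ne v\in U'$, let $j$ be maximal with $c_jv\neq0$. Then $c_jv\in U^0$, since $\tau_ic_j=\pm c_j\tau_i$ for $i<n-j-1$ and $\tau_ic_j=\pm c_j\tau_{i-1}$ for $i>n-j$. Subtracting $\pm x_n^jc_jv$ from $v$ gives zero or lowers $j$.
\end{proof}

The element $R$ in the next proof is our odd resultant.

\begin{lemma}\label{resultant}
Let $c,d\ge1$. Suppose that $\NH_{c+d}$ and $\NH_d$ act on $U\ne0$, with $gh=zhg$ for all generators $g$ of the first and $h$ of the second. Denote their dots by $y_i$ and $x_j$, respectively. Then $(y_{c+d}-x_d)U$ contains a non-zero vector that is killed by the crossings $\tau_i\ (i>d)$ of $\NH_{c+d}$ and by all crossings of $\NH_d$.
\end{lemma}

\begin{proof}
Let $u_{ij}:=y_{d+i}-x_j$. If $i\ne i'$ and $j\ne j'$, then $u_{ij}$ and $u_{i'j'}$ commute up to sign. Hence we may read the following product by rows or by columns:
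$$
R:=(u_{cd}\cdots u_{c1})\cdots(u_{1d}\cdots u_{11})=\pm(u_{cd}\cdots u_{1d})\cdots(u_{c1}\cdots u_{11}).
$$
For $\tau_j\in\NH_d$ we have $\tau_ju_{i,j+1}=zu_{ij}\tau_j-1$ and $\tau_ju_{ij}=zu_{i,j+1}\tau_j+z$. Therefore $\tau_ju_{i,j+1}u_{ij}=u_{ij}u_{i,j+1}\tau_j$, and the first expression shows that $R$ preserves $\ker\tau_j$. In the same way, the second shows that $R$ preserves the kernel of $\tau_i\in\NH_{c+d}$ for $i>d$.

By Lemma~\ref{free}(2), applied twice, there is $v\ne0$ killed by the crossings of both algebras. It remains to see that $Rv\ne0$. Each of $y_{d+1},\dots,y_{d+c}$ occurs in $R$ with degree at most $d$, and the coefficient of $y_{d+1}^d\cdots y_{d+c}^d$ is a sign. Polynomials in the $x_j$ preserve the joint kernel of the crossings of $\NH_{c+d}$. So $Rv\neq0$ by the first decomposition in Lemma~\ref{free}(3).
\end{proof}

\section{Pre-representations and their Rickard complexes}\label{spre}

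The following is modelled on \cite[Def.~14.1]{BK} and on the definition of $\fsl_2$-categorification in \cite{CR}.

\begin{definition}\label{prerep}
A {\em pre-representation} is a Karoubian supercategory $\cV=\bigoplus_{k\in\Z}\cV_k$ with functors $E:\cV_k\to\cV_{k+2}$ and $F:\cV_{k+2}\to\cV_k$, even transformations $\eta:\Id\to FE$ and $\eps:EF\to\Id$ satisfying the zig-zag identities, and odd transformations $x:E\to E$ and $\tau:E^2\to E^2$. The axioms are as follows.
\begin{itemize}
\item[(P1)] The transformations $x_i:=E^{n-i}xE^{i-1}$ and $\tau_i:=E^{n-i-1}\tau E^{i-1}$ define an action of $\NH_n$ on $E^n$.
\item[(P2)] Every object is killed by a power of $E$ and by a power of $F$.
\item[(P3)] For each $k$, the functor $F|_{\cV_{k+2}}$ is also left adjoint to $E|_{\cV_k}$, through a homogeneous unit and counit satisfying the zig-zag identities up to sign.
\end{itemize}
Put $\sigma:=(FE\eps)\circ(F\tau F)\circ(\eta EF)$, $\eta_j:=(Fx^j)\circ\eta$ and $\eps_j:=\eps\circ(x^jF)$. We call $\cV$ a {\em 2-representation} if the {\em inversion relations} hold, that is, if the following are isomorphisms on $\cV_k$:
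\begin{align*}
\rho_k&:=(\sigma,\eps_0,\dots,\eps_{k-1})^T:EF\to FE\oplus\Id^{\oplus k}&&(k\ge0),\\
\rho_k&:=(\sigma,\eta_0,\dots,\eta_{-k-1}):EF\oplus\Id^{\oplus(-k)}\to FE&&(k\le0).
\end{align*}
\end{definition}

No compatibility of the adjunction in (P3) with $x$ or $\tau$ is required. The 2-representations of \cite{BK} satisfy (P3) by the left adjunction relations \cite[(6.6)]{BE}.

Let $\eta^{(n)}:\Id\to F^nE^n$ be the iterated unit. The {\em mate} $h^\vee\in\End(F^n)$ of $h\in\End(E^n)$ is defined by $(h^\vee E^n)\circ\eta^{(n)}=(F^nh)\circ\eta^{(n)}$. We have $(gh)^\vee=z^{|g||h|}h^\vee g^\vee$. Hence $y_i:=x_i^\vee$ and $z\tau_i^\vee$ define an action of $\NH_n$ on $F^n$. Thus the factors of $E^n$ are numbered from the right and those of $F^n$ from the left. The zig-zag identities give
\begin{equation}\label{pitchfork}
(\sigma E)\circ(E\eta)=(F\tau)\circ(\eta E),\qquad\qquad(F\sigma)\circ(\eta F)=(\tau^\vee E)\circ(F\eta).
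\end{equation}
Let $\sigma_{c,d}:E^dF^c\to F^cE^d$ be the composite of $cd$ copies of $\sigma$, which is well defined up to sign. It is a mate of the crossing of $c$ factors $E$ with $d$ factors $E$. So, by the braid relation, it commutes up to sign with the crossings on $E^d$ and on $F^c$.

There is a {\em duality} on pre-representations. Replace $\cV_k$ by $(\cV_{-k})^{\mathrm{op}}$, exchange $E$ with $F$ and $\eta$ with $\eps$, and take $x^\vee$ and $-\tau^\vee$ as dot and crossing. Axiom (P1) follows from the two symmetries of $\NH_n$. By \eqref{pitchfork}, we have $\sigma=(\eps FE)\circ(E\tau^\vee E)\circ(EF\eta)$. So duality exchanges $\rho_k$ and $\rho_{-k}$, up to signs in their entries.

Apply Lemma~\ref{free} to the modules $\Hom(G,E^n)$ for all functors $G$. It shows that the crossings on $E^n$ have a joint kernel $E^{(n)}$ and a joint cokernel $E^{[n]}$. These are the summands cut out by the even idempotents $\omega\xi$ and $\xi\omega$. Moreover, $E^{[n]}\cong E^{(n)}$ and $E^n\cong(E^{(n)})^{\oplus n!}$. Define $F^{(n)}$ and $F^{[n]}$ in the same way, and let all of these be zero for $n<0$. We write $\pr$ for projections onto joint cokernels. The functor $E^{[n]}$ is left adjoint to $F^{(n)}$, with unit induced by $(F^n\pr)\circ\eta^{(n)}$.

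\begin{lemma}\label{koszul}
For $n>0$, the maps $F^{(b)}F^{[c]}\hookrightarrow F^{(b-1)}FF^{[c]}\twoheadrightarrow F^{(b-1)}F^{[c+1]}$ with $b+c=n$ form a contractible complex.
\end{lemma}

\begin{proof}
Decompose $\Hom(G,F^n)$ by Lemma~\ref{free}(2). Its subquotient $\Hom(G,F^{(b)}F^{[c]})$ consists of the summands for which $\{i\mid s_iw<w\}$ contains all $i<b$ and no $i>b$. If this set is $\{1,\dots,j\}$, the summand occurs exactly for $b=j$ and $b=j+1$, and the differential identifies the two copies. No other summand occurs. So we have a bounded complex that becomes exact under every $\Hom(G,-)$, and it is contractible.
\end{proof}

The transformations $\sigma_{c,d}$ and $F^{c-1}\eta_jE^{d-1}$ induce
$$
\bar\sigma:E^{[d]}F^{[c]}\to F^{[c]}E^{[d]},\qquad\qquad\bar\eta_j:F^{[c-1]}E^{[d-1]}\to F^{[c]}E^{[d]}.
$$

\begin{lemma}\label{straighten}
For $i\ge j$, we have $\bar\eta_i\bar\eta_j=\sum_{j\le r<i}\pm\bar\eta_r\bar\eta_{i+j-r}$. In particular, $\bar\eta_0\bar\eta_0=0$.
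\end{lemma}

\begin{proof}
For $h\in\NH_2$, consider $\pr\circ(F^2h)\circ\eta^{(2)}:\Id\to F^{[2]}E^{[2]}$. It is zero for $h\in\tau_1\NH_2$. Passing to the mate of $\tau_1$, it is also zero for $h\in\NH_2\tau_1$. For $h=x_2^rx_1^s$, it induces $\pm\bar\eta_r\bar\eta_s$. Now expand $\tau_1(x_1x_2)^jx_2^{i-j+1}$ using \eqref{slide}.
\end{proof}

For $l\equiv k\pmod 2$, we define two complexes of functors from $\cV_k$ to $\cV_l$.
\begin{itemize}
\item $D_{l,k}$ has $F^{[c]}E^{[d]}$ in degree $d$, where $l=k+2(d-c)$. Its differential is $\bar\eta_0$.
\item $C_{l,k}$ has $E^{(a)}F^{(b)}$ in degree $-b$, where $l=k+2(a-b)$. Its differential is the restriction of $E^{a-1}\eps F^{b-1}$.
\end{itemize}
Duality exchanges $D_{l,k}$ and $C_{-l,-k}$. By (P2), both are bounded on each object. We set
$$
\Theta_k:=C_{k,-k},\qquad\qquad\Theta'_k:=D_{-k,k}.
$$
Then $\Theta_k$ is the complex of \cite[Sec.~15]{BK}, and duality exchanges $\Theta_k$ and $\Theta_k'$.

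We end the section with two simple tools. For $\ell\in\Z$, let $\cL_\ell$ be the full subcategory of objects $M\in\cV_{-\ell}$ with $FM=0$.

\begin{lemma}\label{devissage}
If $\cV$ is Abelian, every $X\in\cV_k$ has a finite filtration whose sections are quotients of objects $E^nM$ with $n\ge0$ and $M\in\cL_{2n-k}$.
\end{lemma}

\begin{proof}
Let $n:=d_F(X)$ and $M:=F^nX$. The cokernel of the counit $E^nM\to X$ is killed by $F^n$. Now use induction on $n$.
\end{proof}

\begin{lemma}\label{finite}
Let $G$ be a retract of a finite sum of copies of the identity functor of an additive supercategory. Then $fg=1$ implies $gf=1$ in $\End(G)$.
\end{lemma}

\begin{proof}
Homogeneous $\alpha,\beta\in\End(\Id)$ satisfy $\alpha\beta=z^{|\alpha||\beta|}\beta\alpha$. The subring generated by $z$ and finitely many of them is a finitely generated module over the central subring generated by $z$, the even generators and the squares of the odd ones. So it is Noetherian, as are its matrix rings. One-sided inverses in a Noetherian ring are two-sided. This proves the lemma for $G=\Id^{\oplus r}$, and the property passes to retracts.
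\end{proof}

\section{The inverse of the Rickard complex}\label{sinv}

In this section, $\cV$ is an Abelian 2-representation. A {\em monomial} is a composite of copies of $E$ and $F$. Consider the additive category of functors $\cV_k\to\cV_l$ that are retracts of finite sums of monomials. By the inversion relations, the classes of $E$ and $F$ in the split Grothendieck groups of these categories satisfy the relations of $\fsl_2$.

\begin{lemma}\label{count}
A split epimorphism between two such functors with the same class is an isomorphism.
\end{lemma}

\begin{proof}
If $G$ and $G'$ have the same class, then $G^{\oplus r}\oplus H\cong G'^{\oplus r}\oplus H$ for some $r\ge1$ and $H$. So it suffices to show that $fg=1$ implies $gf=1$ in $\End(G)$ when $G$ is a sum of monomials. Let $e$ be the idempotent $1-gf$.

Take $n\ge0$, put $\ell:=2n-k$, and write $l=2m-\ell$. On each weight subcategory, $FE$ is a retract of a sum of $EF$ and copies of $\Id$. Hence, on $\cL_\ell$, the functor $GE^n$ is zero if $m<0$, and is a retract of a sum of copies of $E^m$ if $m\ge0$. In the latter case $F^mGE^n$ is a retract of a sum of copies of $\Id$, so $F^meE^n=0$ on $\cL_\ell$ by Lemma~\ref{finite}. By adjunction, $e_{E^nM}$ kills every morphism $E^mM\to GE^nM$ for $M\in\cL_\ell$. Thus $e_{E^nM}=0$. Since $G$ is exact, Lemma~\ref{devissage} shows that every $e_X$ is nilpotent, hence zero.
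\end{proof}

\begin{lemma}\label{span}
Let $c,d\ge1$, and suppose that $N:=c-d-k\ge0$. Then
$$
(\bar\sigma,\bar\eta_0,\dots,\bar\eta_{N-1}):E^{[d]}F^{[c]}\oplus\big(F^{[c-1]}E^{[d-1]}\big)^{\oplus N}\to F^{[c]}E^{[d]}
$$
is a split epimorphism of functors on $\cV_k$.
\end{lemma}

\begin{proof}
Let $J$ be the class of transformations $g$ with target $F^cE^d$ such that $\pr\circ g$ factors through the displayed map. It is closed under sums and precomposition. It contains $\sigma_{c,d}$, all crossings, and $F^{c-1}\eta_jE^{d-1}$ for $j<N$. We must show that it contains the identity.

On any $\cV_\nu$, the inversion relations express $1_{FE}$ as $\sigma g+\sum_{0\le j<-\nu}\eta_jg_j$ for some $g$ and $g_j$. We use this $cd$ times, moving the factors $E$ of $F^cE^d$ to the left one after another. At a typical step we apply it to the bracketed pair in $E^{q-1}F^{c-p}(FE)F^{p-1}E^{d-q}$, where $1\le p\le c$, $1\le q\le d$ and $\nu=k+2(d-q)-2(p-1)$. Here
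$$
-\nu=N+(p+q-2)+(p+q-c-d)\le N+p+q-2 .
$$
So it suffices to show for $j<N+p+q-2$ that $J$ contains
$$
\beta_{p,q,j}:=(\sigma_{c,q-1}E^{d-q+1})\circ E^{q-1}F^{c-p}\big((F\sigma_{p-1,1})\circ(\eta_jF^{p-1})\big)E^{d-q}.
$$
We need the following observation, which comes from moving the crossings to the left with \eqref{slide}.
\begin{itemize}
\item[$(*)$] Modulo $\sum_i\tau_i\NH_r$, the element $x_1^j\tau_1\cdots\tau_{r-1}$ is a polynomial in the dots of degree $j-r+1$. It is zero if this number is negative.
\end{itemize}

Suppose first that $p=1$. Up to sign, $\sigma_{c,q-1}=(F^{c-1}\sigma_{1,q-1})\circ(\sigma_{c-1,q-1}F)$. The first identity in \eqref{pitchfork} gives
$$
(\sigma_{1,q-1}E)\circ(E^{q-1}\eta_j)=\pm F(x_1^j\tau_1\cdots\tau_{q-1})\circ(\eta E^{q-1}).
$$
Now apply $(*)$, noting that the dots other than $x_q$ commute past the unit. This shows that, modulo $J$, the map $\beta_{1,q,j}$ is a sum of maps factoring through $F^{c-1}\eta_iE^{d-1}$ with $i\le j-q+1<N$. So it lies in $J$.

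For general $p$, we have $\eta_j=\pm(y_1^jE)\circ\eta$, and the second identity in \eqref{pitchfork} gives
$$
(F\sigma_{p-1,1})\circ(\eta_jF^{p-1})=\pm\big((y_1^j\tau_1^\vee\cdots\tau_{p-1}^\vee)E\big)\circ(F^{p-1}\eta).
$$
The crossings on $F^c$ commute with $\sigma_{c,q-1}$ up to sign. So, by $(*)$ again, $\beta_{p,q,j}$ is modulo $J$ a sum of maps factoring through $\beta_{1,q,i}$ with $i\le j-p+1<N+q-1$. These lie in $J$ by the previous paragraph.
\end{proof}

\begin{theorem}\label{vanish}
The complex $D_{l,k}$ is contractible if $k+l<0$, and $C_{l,k}$ is contractible if $k+l>0$.
\end{theorem}

\begin{proof}
By duality, it suffices to treat $D_{l,k}$. For all of its terms, $c-d-k$ equals $N:=-(k+l)/2\ge1$. For a subset $I=\{i_1<\dots<i_t\}$ of $\{0,\dots,N-1\}$, put $\bar\eta_I:=\bar\eta_{i_1}\cdots\bar\eta_{i_t}$. Iterating Lemma~\ref{span} and reordering with Lemma~\ref{straighten}, we see that
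\begin{equation}\label{stosic}
(\bar\eta_I\bar\sigma)_I:\bigoplus_IE^{[d-|I|]}F^{[c-|I|]}\to F^{[c]}E^{[d]}
\end{equation}
is a split epimorphism. Its source and target have the same class, by the identity
$$
f^{(c)}e^{(d)}1_k=\sum_{t\ge0}\binom{c-d-k}{t}e^{(d-t)}f^{(c-t)}1_k
$$
for $\fsl_2$. So it is an isomorphism by Lemma~\ref{count}. The differential $\bar\eta_0$ kills the summand indexed by $I$ if $0\in I$. Otherwise it maps that summand identically onto the summand of the next term indexed by $I\cup\{0\}$. Hence the complex is contractible.
\end{proof}

\begin{theorem}\label{inverse}
The complexes $\Theta_k\Theta_k'$ and $\Theta'_k\Theta_k$ are homotopy equivalent to identity functors.
\end{theorem}

\begin{proof}
We begin with a general remark. Suppose a complex of functors has a termwise split filtration that is finite on each object. If all sections are contractible, let $h$ be the sum of their contracting homotopies. Then $\partial h+h\partial=1+u$ for a locally nilpotent chain map $u$, so $h(1+u)^{-1}$ contracts the complex. Consequently, if all sections but one are contractible, the complex is homotopy equivalent to the remaining section.

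By duality, it suffices to treat $\Theta_k\Theta_k'$. On $\cV_k$, consider
$$
T:=\bigoplus_{a+d=b+c}E^{(a)}F^{(b)}F^{[c]}E^{[d]},
$$
with the displayed summand in degree $d-b$. By (P2), this sum is finite on each object. There are three differentials:
\begin{itemize}
\item $\partial_1$, from the complexes $C$, lowers $a$ and $b$;
\item $\partial_2$, from Lemma~\ref{koszul}, lowers $b$ and raises $c$;
\item $\partial_3$, from the complexes $D$, raises $c$ and $d$.
\end{itemize}
They are induced on subquotients of $E^aF^{b+c}E^d$ by the counit, the identity and the unit, so they commute. With the usual signs, $T$ becomes the total complex of a triple complex with tridegree $(-a,c-d,d)$.

First filter $T$ by $d-a$, so that only $\partial_2$ survives in the sections. For fixed $a$ and $d$, we get the complex of Lemma~\ref{koszul} with $n=a+d$, composed with $E^{(a)}$ and $E^{[d]}$. This is contractible unless $a=d=0$. So $T$ is homotopy equivalent to $\Id$.

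Next filter $T$ by $c-d$, so that $\partial_1$ and $\partial_3$ survive. The sections are the complexes $C_{k,\nu}D_{\nu,k}$ with $\nu=k+2(d-c)$. By Theorem~\ref{vanish}, the first factor is contractible if $\nu>-k$, and the second is contractible if $\nu<-k$. So $T$ is also homotopy equivalent to $\Theta_k\Theta'_k$.
\end{proof}

\section{The Lefschetz condition}\label{slef}

In this section and the next, $\cV$ is an Abelian pre-representation.

\begin{definition}
We say that $\cV$ satisfies the {\em Lefschetz condition} if the following hold.
\begin{itemize}
\item[(L1)] $d_F(X)-d_E(X)=k$ for all $k$ and all non-zero $X\in\cV_k$.
\item[(L2)] $E^{(\ell)}$ is fully faithful on $\cL_\ell$ for all $\ell\ge0$.
\end{itemize}
\end{definition}

Assume (L1). Define the {\em level} of a non-zero $X\in\cV_k$ by
$$
\lev(X):=2d_F(X)-k=2d_E(X)+k\ge|k|.
$$
The two expressions show that neither $F$ nor $E$ increases the level. The non-zero objects of $\cL_\ell$ are those of weight $-\ell$ and level $\ell$. Similarly, those of weight $\ell$ and level $\ell$ are the ones killed by $E$; with zero, they form a subcategory $\cL_\ell^+$. So $E^{[\ell]}$ and $F^{(\ell)}$ restrict to an adjoint pair between $\cL_\ell$ and $\cL_\ell^+$. Condition (L2) says that the unit
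\begin{equation}\label{unit}
M\to F^{(\ell)}E^{[\ell]}M\qquad(M\in\cL_\ell)
\end{equation}
is an isomorphism. The counit is then an isomorphism too, because $F^{(\ell)}$ is exact and kills no non-zero object of $\cL_\ell^+$. Thus the Lefschetz condition is invariant under duality.

\begin{theorem}\label{fromderived}
If $\Theta_k$ and $\Theta'_k$ are quasi-inverse equivalences of bounded derived categories for all $k$, then $\cV$ satisfies the Lefschetz condition.
\end{theorem}

\begin{proof}
On $\cL_\ell$, the functor $\Theta_\ell$ is just $E^{(\ell)}$. This gives (L2). For (L1), take $0\ne Y\in\cV_k$, and put $d:=d_E(Y)$ and $c:=k+d$. We show that $d_F(Y)\ge c$. The opposite inequality then follows by duality. We may assume that $c\ge1$.

The object $E^dY$ has weight $c+d$ and is killed by $E$. So $\Theta'_{c+d}$ takes it to $F^{[c+d]}E^dY$, and therefore
$$
W:=F^{c+d}E^dY\ne0.
$$
If $d=0$, we are done. Otherwise, apply Lemma~\ref{resultant} to $\End(W)$, on which $\NH_{c+d}$ and $\NH_d$ act by precomposition. We get a non-zero morphism out of $W$ that factors through $F^dF^{[c]}E^{[d]}Y$ and also through $y_{c+d}-x_d$. By the definition of mates, $y_{c+d}-x_d$ kills $F^{c+d-1}\eta E^{d-1}$. Since $F$ is exact, it follows that $\bar\eta_0:F^{[c-1]}E^{[d-1]}Y\to F^{[c]}E^{[d]}Y$ is not an epimorphism.

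This is the last differential of $\Theta'_kY$. So $X:=H^d(\Theta'_kY)$ is non-zero, and there is a non-zero morphism $\Theta_k'Y\to X[-d]$ in the derived category. Applying $\Theta_k$ gives a non-zero morphism $Y\to(\Theta_kX)[-d]$. Considering the terms of $\Theta_kX$, we deduce that
$$
\Hom_{D^b}\big(Y,E^{(k+b)}F^{(b)}X[b-d]\big)\ne0
$$
for some $b$. Necessarily $b\ge d$. The adjunction (P3) is between exact functors, so it passes to derived categories. Hence $F^{k+b}Y\ne0$, and $d_F(Y)\ge k+d$.
\end{proof}

\begin{theorem}\label{fromchar}
Suppose there is a function $\ch$ from isomorphism classes of objects of $\cV$ to an $\fsl_2(\Q)$-module with the following properties:
\begin{itemize}
\item it is additive on short exact sequences and non-zero on non-zero objects;
\item $\ch X$ has weight $k$ for $X\in\cV_k$;
\item $\ch EX=e\ch X$ and $\ch FX=f\ch X$.
\end{itemize}
Then $\cV$ satisfies the Lefschetz condition.
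\end{theorem}

\begin{proof}
Let $0\ne X\in\cV_k$. By (P2), $\ch X$ generates a finite-dimensional module. If its largest weight is $m$, then $d_E(X)=(m-k)/2$ and $d_F(X)=(m+k)/2$. This proves (L1).

The kernel of \eqref{unit} lies in $\cL_\ell$ and is killed by $E^{[\ell]}$, so it is zero by (L1). Also $\ch F^{(\ell)}E^{[\ell]}M=f^{(\ell)}e^{(\ell)}\ch M=\ch M$, because $\ch M$ is a lowest weight vector of weight $-\ell$. So the cokernel is zero as well.
\end{proof}

\section{Recovering the inversion relations}\label{srec}

We now assume that $\cV$ satisfies the Lefschetz condition. Fix $\ell\ge0$. In the three lemmas of this section, all functors are restricted to $\cL_\ell$. Since levels do not increase, $F^nE^n$ preserves $\cL_\ell$.

\begin{lemma}\label{detect}
Let $M\in\cL_\ell$ and $n\ge0$. Let $g$ be an even morphism in $\cV_{2n-\ell}$ between finite sums of objects of the form $GM$ with $G$ a monomial. If $F^ng$ is an isomorphism, then so is $g$.
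\end{lemma}

\begin{proof}
Let $K$ be the kernel or cokernel of $g$, and suppose $K\ne0$. As $F^nK=0$, we have $\lev(K)<\ell$. For each monomial $G$ that occurs, its biadjoint $G^*$ is again a monomial. A non-zero $G^*K$ would have weight $-\ell$ and level less than $\ell$, which is impossible. So $\Hom(K,GM)=\Hom(GM,K)=0$, a contradiction.
\end{proof}

For $0\le n\le\ell$, let
$$
B_n:=\{\tau_wx^\kappa\mid w\in S_n,\ 0\le\kappa_i\le\ell-i\text{ for }1\le i\le n\},\qquad\qquad\lambda_n:=\frac{n!\,\ell!}{(\ell-n)!}.
$$
This family has $\lambda_n$ members. It is the usual basis of the cyclotomic nil-Hecke algebra; cf.\ \cite[Cor.~9.5]{BK}.

\begin{lemma}\label{basis}
For $0\le n\le\ell$, the transformation $\alpha_n:=\big((F^nh)\circ\eta^{(n)}\big)_{h\in B_n}:\Id^{\oplus\lambda_n}\to F^nE^n$ is an isomorphism. Moreover, $FE^n\cong(E^{n-1})^{\oplus n(\ell-n+1)}$ for $1\le n\le\ell$.
\end{lemma}

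\begin{proof}
There are three steps.

\vspace{1mm}
\noindent{\em Step one.} We treat $n=\ell$. Up to signs, the entries of $\alpha_\ell$ are $(F^\ell\tau_w)\circ(y^\kappa E^\ell)\circ\eta^{(\ell)}$. Filter $E^\ell$ by the length of $w$ in the decomposition of Lemma~\ref{free}(2). The sections are sums of copies of $E^{[\ell]}$, one for each $w$, embedded by $\tau_w$. So $\alpha_\ell$ is block triangular. Up to signs, each diagonal block is
$$
\Id^{\oplus\ell!}\longrightarrow\big(F^{(\ell)}E^{[\ell]}\big)^{\oplus\ell!}\xrightarrow{\ (y^\kappa)_\kappa\ }F^\ell E^{[\ell]}.
$$
The first map is a sum of copies of \eqref{unit}, and the second is an isomorphism by Lemma~\ref{free}(3).

\vspace{1mm}
\noindent{\em Step two.} For general $n$, let $\iota:=F^n\eta^{(\ell-n)}E^n:F^nE^n\to F^\ell E^\ell$. The kernel of $\eta^{(\ell-n)}$ on $E^nM$ is killed by $E^{\ell-n}$, hence by $F^n$ thanks to (L1). So $\iota$ is a monomorphism. Up to signs, the entries of $\iota\alpha_n$ are some of the entries of $\alpha_\ell$. So $\iota\alpha_n$ is a split monomorphism.

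By Lemma~\ref{free}(3) for right modules, the maps $\pr\circ y^\kappa$ with $0\le\kappa_i\le i-1$ identify $F^\ell$ with $(F^{[\ell]})^{\oplus\ell!}$. Thus $\iota$ has components
$$
\iota_\kappa:=\big((\pr\circ y^\kappa)E^\ell\big)\circ\iota:F^nE^n\to F^{[\ell]}E^\ell.
$$
For $i>n$, we have $y_i\iota=x_i\iota$ and $\tau_i^\vee\iota=\tau_i\iota$. Write $\kappa=\kappa'+\kappa''$, with $\kappa'$ supported on $i\le n$ and $\kappa''$ on $i>n$. It follows that $\iota_\kappa=\pm x^{\kappa''}\iota_{\kappa'}$, and that $\tau_i\iota_{\kappa'}=0$ for $i>n$. So $\iota$ factors through
$$
\iota':=(\iota_{\kappa'})_{\kappa'}:F^nE^n\to\big(F^{[\ell]}E^{(\ell-n)}E^n\big)^{\oplus n!}.
$$
By Lemma~\ref{free}(2), $E^{(\ell-n)}E^n$ is a sum of $\ell!/(\ell-n)!$ copies of $E^{(\ell)}$. So the target of $\iota'$ is isomorphic to $\Id^{\oplus\lambda_n}$. Now $\iota'\alpha_n$ is a split monomorphism, hence an isomorphism by Lemma~\ref{finite}. Since $\iota'$ is a monomorphism, both $\iota'$ and $\alpha_n$ are isomorphisms.

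\vspace{1mm}
\noindent{\em Step three.} Let $\gamma:(E^{n-1})^{\oplus n(\ell-n+1)}\to FE^n$ have entries $F(\tau_i\cdots\tau_{n-1}x_n^j)\circ(\eta E^{n-1})$ for $1\le i\le n$ and $0\le j\le\ell-n$. Up to signs, $B_n$ consists of the products $\tau_i\cdots\tau_{n-1}x_n^jh$ with $h\in B_{n-1}$. So composing $F^{n-1}\gamma$ with copies of $\alpha_{n-1}$ gives $\alpha_n$, up to signs in its entries. Hence $\gamma$ is an isomorphism by Lemma~\ref{detect}.
\end{proof}

\begin{lemma}\label{ongens}
If $n\ge0$ and $k:=2n-\ell\le0$, then $\rho_kE^n$ is an isomorphism.
\end{lemma}

\begin{proof}
If $\ell=0$, both source and target are zero. So assume $\ell>0$, which gives $n+1\le\ell$. We have
$$
\big(n(\ell-n+1)-k\big)\lambda_n=(n+1)(\ell-n)\lambda_n=\lambda_{n+1}.
$$
Hence, by Lemma~\ref{basis}, the source and target of $F^n\rho_kE^n$ are both isomorphic to $\Id^{\oplus\lambda_{n+1}}$. In view of Lemmas~\ref{finite} and~\ref{detect}, it suffices to show that $\alpha_{n+1}$ factors through $F^n\rho_kE^n$.

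Let $\cH_m$ be the ring of endomorphisms of $E^m|_{\cL_\ell}$. It maps to $\cH_{m+1}$ by $g\mapsto Eg$, and we omit this map from the notation. Let $P_m\subseteq\cH_{m+1}$ be the span of $\cH_m\tau_m\cH_m$, with $P_0:=0$. Let $J$ be the set of $g\in\cH_{n+1}$ such that $(Fg)\circ(\eta E^n)$ factors through $\rho_kE^n$. It is enough to show that $J$ contains the image of $\NH_{n+1}$.

Clearly $J$ contains $x_{n+1}^j\cH_n$ for $j<\ell-2n$. It also contains $P_n$. Indeed, for homogeneous $g,h\in\cH_n$, the first identity in \eqref{pitchfork} gives
$$
F(g\tau_nh)\circ(\eta E^n)=\pm(\sigma E^n)\circ(EFg)\circ(E\eta E^{n-1})\circ h .
$$
The defining relations show that $\NH_{n+1}$ is spanned by $\NH_n\tau_n\NH_n$ and the $x_{n+1}^j\NH_n$ for $j\ge0$. So it remains to prove the case $m=n$ of the following claim:
\begin{equation}\label{monic}
x_{m+1}^j\in P_m+\sum_{0\le i<j}x_{m+1}^i\cH_m\qquad\text{for $0\le m\le n$ and $j\ge\ell-2m$.}
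\end{equation}
For $m=0$, this holds because $\alpha_1$ is an isomorphism. For $m>0$, take the relation \eqref{monic} for $x_m^{j+2}$ given by induction, and multiply it by $\tau_m$ on both sides. Homogeneous elements of $\cH_{m-1}$ commute with $\tau_m$ up to sign, so $\tau_mP_{m-1}\tau_m\subseteq P_m$ by the braid relation. Also, using \eqref{slide} twice,
$$
\tau_mx_m^i\tau_m=\sum_{r+s=i-1}\pm x_m^rx_{m+1}^s\tau_m\ \in\ \pm x_{m+1}^{i-2}+\sum_{0\le s<i-2}x_{m+1}^s\cH_m+P_m ,
$$
where the first term on the right is omitted if $i<2$. This proves \eqref{monic}.
\end{proof}

\begin{theorem}\label{recognition}
An Abelian pre-representation that satisfies the Lefschetz condition is a 2-representation.
\end{theorem}

\begin{proof}
By duality, it suffices to treat $\rho_k$ for $k\le0$. Its source and target are exact functors. So, by Lemmas~\ref{devissage} and~\ref{ongens}, it is an epimorphism on every object. By the snake lemma, its kernel is then an exact functor. This functor vanishes on the objects $E^nM$ of Lemma~\ref{devissage}, hence on their quotients, hence everywhere.
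\end{proof}

\section{Proofs of the main theorems and examples}\label{send}

\begin{proof}[Proof of Theorem B]
Theorem~\ref{inverse} gives (1)$\Rightarrow$(2). The implication (2)$\Rightarrow$(5) is clear, as all functors involved are exact. Theorems~\ref{fromderived} and~\ref{recognition} give (5)$\Rightarrow$(4)$\Rightarrow$(1). Obviously (1)$\Rightarrow$(6). If objects have finite length, then non-zero objects have non-zero classes. So (6)$\Rightarrow$(4) is Theorem~\ref{fromchar} with $\ch X:=[X]$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Embed $\cV$ by the Yoneda functor into the supercategory of its $\Z/2$-graded right modules. A functor $G$ on $\cV$ extends to modules by $\Phi\mapsto\Phi\otimes_{\cV}\Hom(-,G-)$. A homogeneous transformation $\alpha$ extends by $v\otimes g\mapsto z^{|\alpha||v|}v\otimes(\alpha\circ g)$. These extensions respect sums and both compositions. In particular, the extensions of $E$ and $F$ are biadjoint, hence exact.

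Let $\widehat\cV$ be the Serre subcategory generated by the representable modules and their parity shifts. It is stable under $E$ and $F$ and satisfies (P2), so it is an Abelian pre-representation. Each of (1) and (2) holds for $\cV$ if and only if it holds for $\widehat\cV$, by extension and restriction. So (1)$\Leftrightarrow$(2) follows from the Abelian case just proved.

Now let $\cV$ be Hom-finite over a field. Clearly (1)$\Rightarrow$(3). Assume (3). Then the sum of the duals of the split Grothendieck groups of the $\cV_k$ is an $\fsl_2(\Q)$-module, with $e$ and $f$ acting as the transposes of $[F]$ and $[E]$. For $\Phi\in\widehat\cV$, let $\ch\Phi$ be the functional $[X]\mapsto\dim\Phi(X)$. By adjunction, $(E\Phi)(X)\cong\Phi(FX)$ and $(F\Phi)(X)\cong\Phi(EX)$. So Theorem~\ref{fromchar} applies to $\widehat\cV$, and Theorem~\ref{recognition} gives (1).
\end{proof}

\begin{remark}
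In the Hom-finite case, (P2) is automatic. If $x$ satisfies a monic polynomial of degree $m$ on $EX$, then so does $x_1$ on $E^{m+1}X$, and Lemma~\ref{free}(3) forces $E^{m+1}X=0$. The same argument applies to $F$.
\end{remark}

\begin{remark}
The graded statement \cite[Th.~15.5]{BK} is recovered as follows. The idempotents $\omega\xi$ and $\xi\omega$ have degree zero. In the complex $T$ of Theorem~\ref{inverse}, the map $\partial_2$ has degree zero, while the degrees of $\partial_1$ and $\partial_3$ depend only on $a$ and on $d$, respectively. So the terms can be shifted to make all differentials of degree zero. The contracting homotopies can then be replaced by their components of degree zero.
\end{remark}

Finally, we show that two features of Theorem A cannot be dropped.

\begin{example}\label{examples}
Let $\Bbbk$ be a field, and let $\cV_{-2}$ and $\cV_2$ be copies of the category of finite-dimensional superspaces. Let $\cV_0$ be a Hom-finite Karoubian supercategory with parity shifts, and take objects $P,P'\in\cV_0$. All other $\cV_k$ are zero. We get an adjoint pair $(E,F)$ by setting
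$$
E|_{\cV_{-2}}:=P\otimes-,\qquad F|_{\cV_0}:=\Hom(P,-),\qquad E|_{\cV_0}:=\Hom(-,P')^*,\qquad F|_{\cV_2}:=P'\otimes-.
$$
In both cases below, $\End(P)=\Bbbk[x]/(x^2)$ with $x$ odd, and $P$ is a summand of $P'$ with $\Hom(P,P')=\End(P)$. So $x$ induces dots on both components of $E$. On the two-dimensional space $E^2\Bbbk$, these act by proportional non-zero operators of square zero. Normalize them so that $x_1=-zx_2$, and let $\tau$ be the odd operator with $\tau^2=0$ and $x_2\tau+\tau x_2=1$. Then (P1) and (P2) hold.

(1) Let $\cV_0$ be generated by $P$ and a second copy $Q$ of $P$, with no non-zero morphisms between them. Take $P':=P\oplus Q$. Axiom (P3) holds because $\Bbbk[x]/(x^2)$ has a non-degenerate odd trace. The functors $\Theta_2=E^{(2)}$ and $\Theta_{-2}=F^{(2)}[2]$ are equivalences. So is $\Theta_0$, which fixes $Q$ and is the usual shifted twist on the summand generated by $P$. However, $EFQ=0\neq FEQ$. Thus all Rickard complexes $\Theta_k$ of a pre-representation can be equivalences when the inversion relations fail.

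(2) Let $\cV_0$ be generated by $P$ and an object $Q$ with $\End(Q)=\Bbbk$. Let $\Hom(P,Q)$ and $\Hom(Q,P)$ be spanned by non-zero even morphisms $g$ and $h$, and let all products of two of $x,g,h$ be zero. Take $P':=P$. Then $\dim\Hom(P,X)=\dim\Hom(X,P)$ for all $X\in\cV_0$, so condition (3) of Theorem A holds. But $EFg\ne0$ and $FEg=0$, so $EF\not\cong FE$ on $\cV_0$. Thus control by $K_0$ fails without (P3).
\end{example}

\end{document}
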